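# From individual-based mechanical models to cell mixtures and free-boundary problems in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a stochastic off-lattice model for two populations of dividing cells. The populations have different force laws and different damping coefficients, move in any number of space dimensions, and are free to mix. We let the number of cells tend to infinity and then the random motility tend to zero. For arbitrary bounded initial densities, we prove that the model approaches a compact set of weak solutions of a cross-diffusion system without self-diffusion. Segregated classical solutions of this system solve a multidimensional form of the free-boundary problem derived formally by Lorenzi, Murray and Ptashnyk. We show that such a solution is not a limit of the individual-based model if the population with the smaller drag per unit volume displaces the other one somewhere. A nondegenerate solution in which the population with the larger drag advances everywhere is the only limit, provided that the slip along the interface is small. The slip condition holds for planar and radial solutions and for solutions close to them.

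## 1. Introduction

Growing tissues are often described as fluids that move down the gradient of a pressure, which also inhibits their growth [3, 19]. For two populations with different mobilities, this leads to a cross-diffusion system without self-diffusion or, if the populations occupy separate regions, to a free-boundary problem. Segregated solutions and travelling waves exist in one dimension for either ordering of the mobilities [2, 6, 19]. Simulations and formal arguments suggest, however, that a smooth interface persists only if the less mobile population pushes the more mobile one [9, 19], as in the instability of Saffman and Taylor [26]. Under this condition, Kim and Tong [18] proved local well-posedness of an incompressible model for nearly radial data.

Which continuum description applies should be decided at the level of single cells. Extending the method of [22], Lorenzi, Murray and Ptashnyk [20] formally derived a free-boundary problem from a one-dimensional chain of cells whose order is fixed. They left two questions open: the extension to higher dimensions, where the populations can mix, and a rigorous derivation from a probabilistic model. The derivations from lattice models in [5, 6] are also formal.

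Rigorous particle limits are available when each population retains a linear diffusion [4, 7, 23]. Without it, the composition of the tissue and the pressure gradient may both oscillate, and the limit of their product has to be identified. For populations with a common velocity this was done in [15, 17]. For equal mobilities and different drifts it was done by Skrzeczkowski [27] in one dimension and by Makida and Murakawa [21] in every dimension. For different mobilities, Hopf and Jüngel [16] constructed measure-valued solutions. Elbar [8] obtained weak solutions in one dimension with a linear pressure, and left higher dimensions open.

In this paper we answer both questions of [20] for a model in the moderate-interaction regime of [23], with a random motility that vanishes after the number of cells has been sent to infinity. Theorem 3.3 gives the continuum limit for arbitrary bounded data in every dimension. Theorem 4.2 shows that the Saffman–Taylor condition is necessary for a classical solution of the free-boundary problem to be this limit. It also shows that the strict condition is sufficient when the two populations slip slowly past each other.

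The main step in the first theorem is the strong convergence of the pressure gradient. As in [17, 21], we compare energy balances, and we use a family of entropies that plays the role of the one in [8]. The closest result is [21], which rests on a differential inequality for trigonometric entropies. We instead sort space-time frequencies by their phase speed and write a sum of Kruzhkov entropy relations as a perfect square.

In the second theorem an unstable interface appears as a shock that violates the entropy condition, as in Otto's relaxation of porous-media flow [24]. For stable interfaces we use a relative energy in which each pressure is extended beyond its own phase, a device used for one population in [14]. We then reduce to the case of a Lipschitz graph, in the spirit of De Giorgi's regularity theory and of [10]. There is no surface tension here, and the graph is produced by the entropy condition. In the related Muskat problem, weak solutions without such a condition are not unique even at stable interfaces [12].

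Section 2 introduces the models. Section 3 establishes the continuum limit and Section 4 treats the free-boundary problem. Section 5 discusses what remains open, and Appendix A contains the compactness argument.

## 2. Formulation of the individual-based model and of its continuum counterparts

### 2.1. The individual-based model

We consider two populations $l=A,B$ on the torus $\mathbb T^d$, $d\ge1$. The $i$th cell has centre $X_i$ and type $l_i$. Given a large parameter $N$, we set
$$
\mu_l=\frac1N\sum_{l_i=l}\delta_{X_i},\qquad n_l=\omega_\varepsilon*\mu_l,\qquad \omega_\varepsilon=\varepsilon^{-d}\omega(\cdot/\varepsilon),\tag{2.1}
$$
where $\omega$ is a smooth even probability density supported in the unit ball. Sums over $l$ run over $A,B$ unless stated otherwise.

**Force laws and pressure.** A cell of type $l$ confined to a volume $v/N$ exerts a pressure $F_l(v)$, which vanishes above an equilibrium volume. We describe this law by the density $\rho_l(p)$ for which $F_l(1/\rho_l(p))=p$, with $\rho_l(0)$ the equilibrium density. We assume
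$$
\rho_l\in C^\infty([0,\infty)),\qquad \rho_l(0)>0,\qquad 0<c\le\rho_l'\le C.\tag{2.2}
$$
Let $\eta_l>0$ be the damping coefficient, and put
$$
v_l=\frac1{\rho_l},\qquad h_l(p)=\int_0^pv_l,\qquad \kappa_l=\frac{\rho_l'}{\rho_l},\qquad m_l=\frac1{\eta_l\rho_l}.
$$
Thus $1/m_l$ is the drag per unit volume. Nearby cells share the available space so that their pressures agree. The pressure and the elastic energy of a mixture $n=(n_A,n_B)$ are therefore
$$
P(n)=\min\Big\{p\ge0:\sum_ln_lv_l(p)\le1\Big\},\qquad W(n)=\max_{p\ge0}\Big\{\sum_ln_lh_l(p)-p\Big\}.\tag{2.3}
$$
With $p=P(n)$, the volume fractions are $\theta_l=n_lv_l(p)$ and $\theta_0=1-\theta_A-\theta_B$, so that $\theta_0p=0$. We write $\kappa=\sum\theta_l\kappa_l$ and $m=\sum\theta_lm_l$. Differentiating the constraint gives
$$
\kappa\,dp=\sum_lv_l\,dn_l\qquad\text{where }p>0.\tag{2.4}
$$
By (2.2) and (2.4), $P$ is globally Lipschitz. The function $W$ is convex and has the Lipschitz gradient $\partial_lW=h_l(P)$.

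For $p,\tilde p\ge0$ in a bounded range, concavity gives $h_l(p)-h_l(\tilde p)\ge v_l(p)(p-\tilde p)+c(p-\tilde p)^2$. Multiplying by $n_l$ and summing, we obtain
$$
W(n)-\sum_ln_lh_l(\tilde p)+\tilde p\ \ge\ c\big((p-\tilde p)^2+\theta_0\tilde p\big),\qquad p=P(n).\tag{2.5}
$$

**Cell motion.** The $i$th cell feels the force $-N\nabla_{X_i}\int W(n)\,dx$ and has a small random motility $\nu$:
$$
dX_i=b_{l_i}(X_i)\,dt+\sqrt{2\nu}\,dB_i,\qquad b_l=-\eta_l^{-1}\nabla\omega_\varepsilon*h_l(p).\tag{2.6}
$$
The $B_i$ are independent Brownian motions.

**Cell division.** A cell of type $l$ at $x$ divides at rate $g_l(x)=(\omega_\varepsilon*G_l(p))(x)$, which adds a cell of the same type at $x$. The functions $G_l$ will be bounded, so the number of cells is dominated by a Yule process and the model is defined for all times, cf. [13]. We denote the pair $(\mu_A,\mu_B)$ by $\mu^{N,\nu}$.

### 2.2. The mixture model and the free-boundary problem

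The continuum model to be derived is
$$
\partial_tn_l=\eta_l^{-1}\nabla\cdot(\theta_l\nabla p)+n_lG_l(p),\qquad p=P(n),\qquad l=A,B.\tag{2.7}
$$
When $\rho_A=\rho_B$, this is a system of the type introduced in [19].

Suppose that population $A$ fills a region $\Omega_A(t)$, surrounded by a region $\Omega_B(t)$ filled by $B$, and that the rest $\Omega_0(t)$ is empty. Let $\Gamma=\partial\Omega_A$ and $\Gamma_0=\partial\Omega_0$. Then (2.7) becomes
$$
\begin{aligned}
&\partial_t\rho_l(p_l)=\eta_l^{-1}\Delta p_l+\rho_l(p_l)G_l(p_l)&&\text{in }\Omega_l(t),\\
&p_A=p_B,\qquad U=-m_A\partial_\perp p_A=-m_B\partial_\perp p_B&&\text{on }\Gamma(t),\\
&p_B=0,\qquad\ \ U=-m_B\partial_\perp p_B&&\text{on }\Gamma_0(t).
\end{aligned}\tag{2.8}
$$
Here $U$ is the normal speed and $\partial_\perp$ the normal derivative. On $\Gamma$, both are taken from $A$ to $B$.

*Remark 2.1.* For $d=1$, the bulk equations are those of [20]. There the continuous quantity at the interface is $F_l/\eta_l$, and this transmission condition is obtained by using the force laws $F_l/\eta_l$ with unit damping. The outer condition in [20] also contains a correction of the order of one cell length, which is absent from (2.8).

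## 3. A convergence result for the individual-based model

**Assumption 3.1.**

(i) The functions $\rho_l$ satisfy (2.2). The rates $G_l$ are nonnegative and Lipschitz, and vanish on $[p^{\rm M},\infty)$ for some $p^{\rm M}>0$.

(ii) We have $0<\nu\le1$, $\varepsilon=\varepsilon_N\to0$ and $N\varepsilon^{d+2}\ge1$.

(iii) The initial cells form independent Poisson processes with intensities $Nn_l^0$, where $0\le n_l^0\in L^\infty(\mathbb T^d)$.

We fix $T>0$ and use the notation
$$
\mathcal Q=(0,T)\times\mathbb T^d,\qquad M=\max\{p^{\rm M},\|P(n^0)\|_\infty\},\qquad \|n\|_{\mathcal X}=\sup_{t\le T}\|n(t)\|_{H^{-d-3}}.
$$
The set $\mathcal T=\{n\ge0:P(n)\le M\}$ is a triangle. The level sets of $P$ are convex, and are segments for positive values. The entropy, its flux coefficient and its source are the following continuous functions on $\mathcal T$:
$$
S=\sum_l\eta_ln_l(\log n_l-1),\qquad\Phi=\sum_l\theta_l\log n_l,\qquad\Sigma=\sum_l\eta_lG_l(P)\,n_l\log n_l.
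$$

**Definition 3.2.** An *admissible solution* is a weakly continuous map $n:[0,T]\to L^2(\mathbb T^d;\mathcal T)$ with the following properties.

(i) We have $n(0)=n^0$ and $p=P(n)\in L^2(0,T;H^1)$, and (2.7) holds in distributions.

(ii) There is a measurable family of probability measures $\varpi_{t,x}$ on $\{P=p(t,x)\}$, with barycentre $n(t,x)$, such that
$$
\partial_t\langle\varpi,S\rangle\le\nabla\cdot\big(\langle\varpi,\Phi\rangle\nabla p\big)+\langle\varpi,\Sigma\rangle\qquad\text{in }\mathcal D'(\mathcal Q).\tag{3.1}
$$

The measures $\varpi$ enter only the entropy inequality. The equations themselves hold in the usual weak sense.

**Theorem 3.3.** *Under Assumption 3.1 there is a nonempty set $\mathcal S$ of admissible solutions, compact for $\|\cdot\|_{\mathcal X}$, such that for every $\delta>0$*
$$
\lim_{\nu\to0}\ \limsup_{N\to\infty}\ \mathbb P\big(\operatorname{dist}_{\mathcal X}(\mu^{N,\nu},\mathcal S)>\delta\big)=0.
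$$

*Proof.* The proof has seven steps.

*Step 1: estimates for the individual-based model.* Let $|\mu|$ be the total mass. It is nondecreasing, and $\mathbb E|\mu(T)|\le C$. Let $f$ be convex on $[0,\infty)^2$ with Lipschitz gradient, and write $f_l=\partial_lf(n)$. By Itô's formula, applied to smooth approximations of $f$, the drift of $\int f(n)\,dx$ is at most
$$
\sum_l\big\langle\mu_l,\ b_l\cdot\nabla\omega_\varepsilon*f_l+g_l\,\omega_\varepsilon*f_l\big\rangle-\nu\sum_l\int\nabla n_l\cdot\nabla f_l+C|\mu|.
$$
Indeed, the second-order terms contribute at most $CN^{-2}\|\omega_\varepsilon\|_{H^1}^2\le C/N$ for each cell. Initially, $\mathbb E\int|n(0)|^2\le C+C/(N\varepsilon^d)\le C$.

Take first $f=W$. The terms containing $b_l$ equal $-\sum\eta_l\langle\mu_l,|b_l|^2\rangle$. The division terms are at most $C\int\sum n_lh_l(p)=C\int(W+p)$, and the term containing $\nu$ is nonpositive. Gronwall's lemma gives $\mathbb E\int_0^T\langle\mu_l,|b_l|^2\rangle\,dt\le C$.

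Take next $f=(1+n_l)\log(1+n_l)$. The term containing $b_l$ is at most
$$
\frac1{2\nu}\langle\mu_l,|b_l|^2\rangle+\frac\nu2\int\frac{|\nabla n_l|^2}{1+n_l}.
$$
A second application of Gronwall's lemma yields
$$
\mathbb E\Big[|\mu(T)|+\sum_l\int_{\mathcal Q}\big|\nabla\sqrt{1+n_l}\big|^2\Big]\le C_\nu.\tag{3.2}
$$

*Step 2: the limit $N\to\infty$.* Let $\mathcal S_\nu$ be the set of nonnegative weak solutions of
$$
\partial_tn_l=\eta_l^{-1}\nabla\cdot(\theta_l\nabla p)+\nu\Delta n_l+n_lG_l(p),\qquad n(0)=n^0,\tag{3.3}
$$
with $n_l\in L^\infty(0,T;L^1)$ and $\sqrt{1+n_l}\in L^2(0,T;H^1)$.

For smooth $\varphi$ we have $|\omega_\varepsilon*(\varphi\mu_l)-\varphi n_l|\le\varepsilon\|\nabla\varphi\|_\infty n_l$. Hence Itô's formula gives
$$
\mu_l(t)=n_l^0+\int_0^t\big[\eta_l^{-1}\nabla\cdot(\theta_l\nabla p)+\nu\Delta n_l+n_lG_l(p)\big]+r_l(t).
$$
The remainder consists of the initial fluctuation, a martingale, and an error of size $C\varepsilon(|\mu(T)|+\int_{\mathcal Q}|\nabla p|)$ in $\mathcal X$. When tested with $\varphi$, the first two have variance at most $C\|\varphi\|_{C^1}^2/N$. Using Doob's inequality, summing over Fourier modes and applying (3.2), we get
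$$
\mathbb E\|r_l\|_{\mathcal X}\le C_\nu(\varepsilon+N^{-1/2}).\tag{3.4}
$$

By Markov's inequality, (3.2) and (3.4) hold without the expectations, and with a larger constant, on events of probability as close to one as we wish. Consider any sequence of such realisations with $N\to\infty$.

The masses are bounded and $\nabla n_l,\nabla p$ are bounded in $L^2(0,T;L^1)$. Thus $\mu_l-r_l$ is equicontinuous in $H^{-d-3}$, and a subsequence of $\mu_l$ converges in $\mathcal X$. The functions $n_l$ have the same limit, and by Ehrling's lemma they converge in $L^1(\mathcal Q)$. Hence $\sqrt{1+n_l}$ converges strongly in $L^2$, and $\nabla n_l$ and $\nabla p$ are equi-integrable. Since $\theta_l$ is bounded and converges in measure, the limit belongs to $\mathcal S_\nu$. We conclude that $\mathcal S_\nu\ne\emptyset$ and that
$$
\operatorname{dist}_{\mathcal X}(\mu^{N,\nu},\mathcal S_\nu)\to0\quad\text{in probability as }N\to\infty.\tag{3.5}
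$$

*Step 3: estimates uniform in $\nu$.* Let $n\in\mathcal S_\nu$ and $z=\sum n_lv_l(M)$, so that $z>1$ exactly where $p>M$. Then
$$
\partial_tz=\nabla\cdot(\tilde m\nabla p+\nu\nabla z)+\sum_lv_l(M)n_lG_l(p),\qquad0\le\tilde m\le C,
$$
and the last term vanishes where $z>1$. Let $\beta$ be smooth, zero on $[0,1]$ and of slope one on $[1+\delta,\infty)$, with $0\le\beta''\le2/\delta$. The chain rule for $\beta(z)$ follows by mollifying in $x$. The necessary domination comes from Jensen's inequality and the integrability of $|\nabla n|^2/(1+z)$.

On $\{1<z<1+\delta\}$, (2.4) gives $\kappa\nabla p=\nabla z+O(\delta|\nabla n|)$, so $\nabla p\cdot\nabla z\ge-C\delta^2|\nabla n|^2$. Therefore
$$
\int\beta(z(t))\,dx\le C\delta\int_{\{z<2\}}|\nabla n|^2.
$$
Letting $\delta\to0$ shows that $n$ takes values in $\mathcal T$.

It follows that $n\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. For $H\in C^2(\mathcal T)$, put $H_l=\partial_lH$ and $\Psi=\sum\eta_l^{-1}\theta_lH_l$. Then
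$$
\partial_tH-\nabla\cdot(\Psi\nabla p+\nu\nabla H)=\sum_l\Big[-\frac{\theta_l}{\eta_l}\nabla H_l\cdot\nabla p-\nu\nabla n_l\cdot\nabla H_l+H_ln_lG_l\Big].\tag{3.6}
$$
We take $H=S(n_A+\delta,n_B+\delta)$, let $\delta\to0$ and use (2.4). This gives
$$
\partial_tS-\nabla\cdot(\Phi\nabla p)-\nu\Delta S+c\big(|\nabla p|^2+\nu|\nabla n|^2\big)\le\Sigma,\tag{3.7}
$$
and hence, with $C$ independent of $\nu$,
$$
\int_{\mathcal Q}|\nabla p|^2+\nu|\nabla n|^2\le C.\tag{3.8}
$$
In particular $\partial_tn$ is bounded in $L^2(0,T;H^{-1})$, and $\bigcup_\nu\mathcal S_\nu$ is precompact in $\mathcal X$. By (2.5),
$$
c\int_0^{T-\tau}\!\!\int|p(t+\tau)-p(t)|^2\le\sum_l\int_0^{T-\tau}\!\!\int\big(n_l(t+\tau)-n_l(t)\big)\big(h_l(p(t+\tau))-h_l(p(t))\big)\le C\tau.
$$
The pressures are therefore precompact in $L^2(\mathcal Q)$.

*Step 4: weak limits and the energy balance.* Let $n^j\in\mathcal S_{\nu_j}$ with $\nu_j\to0$. Along a subsequence, $n^j\to n$ in $\mathcal X$, $p^j\to p$ in $L^2$, $\nabla p^j\rightharpoonup\nabla p$ in $L^2$, and $n^j$ generates a Young measure $\varpi$. This measure is carried by the convex set $\{P=p\}$, so $P(n)=p$. Since $W(n^j)=\sum n_l^jh_l(p^j)-p^j$, we also have $W(n^j)\rightharpoonup W(n)$.

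Let $J_l$ be the weak limit of $J_l^j=\eta_l^{-1}\theta_l^j\nabla p^j+\nu_j\nabla n_l^j$. Then $\partial_tn_l=\nabla\cdot J_l+n_lG_l$, and we claim that
$$
\partial_tW(n)=\sum_l\big[\nabla\cdot(h_lJ_l)-v_lJ_l\cdot\nabla p+h_ln_lG_l\big].\tag{3.9}
$$
This is the chain rule of Alt and Luckhaus [1]. By convexity, a time increment of $W(n)$ lies between the products of the increment of $n$ with $DW(n)$ at the earlier and at the later time. After division by the time step, both products converge to the right-hand side, because $DW(n)\in L^2H^1$ and $\partial_tn\in L^2H^{-1}$.

The same identity holds for $n^j$ and $J^j$. We compare the two, noting that $\nu_j\nabla n^j\to0$ in $L^2$. If $F$ denotes the weak limit of $m^j\nabla p^j$, we find
$$
m^j|\nabla p^j|^2\to F\cdot\nabla p\qquad\text{in }\mathcal D'(\mathcal Q).\tag{3.10}
$$

*Step 5: a family of entropies.* On the closure of $\mathcal T\cap\{P>0\}$ we use the coordinates $(p,\theta)\in[0,M]\times[0,1]$, where $\theta=\theta_A$. Fix $\bar p\in(0,M]$ and a smooth function $\psi$ on $[0,1]$, and set
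$$
\sigma(\theta)=\frac{1-\theta}{m_A(\bar p)}+\frac{\theta}{m_B(\bar p)}.
$$
We construct $H\in C^2(\mathcal T)$ such that the right-hand side of (3.6) is $O(1+|\nabla p|^2+\nu|\nabla n|^2)$ and
$$
\Psi=\psi,\qquad\partial_\theta H=\sigma\psi'-\sigma'\psi\qquad\text{on }\{P=\bar p\}.\tag{3.11}
$$

Write $H_l=v_l\Lambda_l$ and $\Lambda=\Lambda_A-\Lambda_B$. Then
$$
dH=\Lambda\,d\theta+\sum_l\kappa_l\theta_l\Lambda_l\,dp,\qquad \Psi=\sum_l m_l\theta_l\Lambda_l.
$$
The product $\nabla\theta\cdot\nabla p$ disappears from the first term on the right of (3.6) if $\sum m_l\theta_l\partial_\theta\Lambda_l=0$. With $f=m_A\theta/m$, this holds if
$$
\Lambda_B=\text{const}-f\Lambda+\int_0^\theta\Lambda\,\partial_\theta f.
$$
The form $dH$ is then closed precisely when
$$
\partial_p\Lambda=(\kappa_A\theta-\kappa f)\,\partial_\theta\Lambda+\kappa_A\Lambda+(\kappa_A-\kappa_B)\Lambda_B.
$$
This is a linear transport equation in which $p$ plays the role of time. Its velocity vanishes at $\theta=0$ and $\theta=1$, and the other terms are bounded operators on every $C^k([0,1])$. It therefore has a smooth solution on $[0,M]\times[0,1]$ for any smooth data at $\bar p$.

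We choose the data and the constant so that, at $\bar p$,
$$
m_A\Lambda_A=\psi+(1-\theta)\psi',\qquad m_B\Lambda_B=\psi-\theta\psi'.
$$
These functions satisfy $\sum m_l\theta_l\partial_\theta\Lambda_l=0$ and give (3.11). Finally, we extend $H$ smoothly to $\mathcal T$. No condition is needed on $\{P=0\}$, since $\nabla p=0$ almost everywhere on $\{p=0\}$.

*Step 6: strong convergence of the pressure gradient.* After extraction, the sequences $|\nabla p^j-\nabla p|$, $(\theta_A^j)^i$ and $(\theta_A^j)^i\nabla p^j$, for integers $i\ge0$, converge weakly in $L^2$, and the integrand in (3.8) converges to a finite measure. Let $\zeta$ be the first of these limits. We prove that $\zeta=0$.

Almost every $X\in\mathcal Q$ is a Lebesgue point of all these weak limits, of $p$, $F$ and $F\cdot\nabla p$, and a point where the measure has finite density. Fix such an $X$ and put $\bar p=p(X)$ and $\bar q=\nabla p(X)$. We evaluate all functions at $X+r_jY$, with $Y$ in the unit cube $Q\subset\mathbb R^{1+d}$, and set $q_j(Y)=(\nabla p^j)(X+r_jY)$. If $r_j\to0$ slowly enough, then on $Q$:

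(a) $p^j\to\bar p$ in measure, and the integrand in (3.8) is bounded in $L^1$;

(b) $q_j\rightharpoonup\bar q$ and $\int_Q|q_j-\bar q|\to\zeta(X)$;

(c) $\psi(\theta_A^j)$ and $\psi(\theta_A^j)q_j$ converge weakly to constants for every continuous $\psi$;

(d) $\int_Qm^jq_j\cdot(q_j-\bar q)\to0$, by (3.10).

If $\bar q=0$, then (d) gives $\zeta(X)=0$, since $m^j\ge c$ almost everywhere on $\{q_j\ne0\}$. We may thus assume that $\bar p>0$.

Put $\sigma_j=\sigma(\theta_A^j)$ and fix $1<s<1+1/d$, so that $L^1(Q)\subset W^{-1,s}(Q)$. We apply Step 5 with $\psi=\varphi(\sigma)$ and rescale (3.6). The right-hand side acquires a factor $r_j$, and the viscous flux tends to zero in $L^2$. By (a) and (3.11),
$$
\partial_t\tilde\varphi(\sigma_j)-\nabla\cdot(\varphi(\sigma_j)q_j)\to0\ \text{ in }W^{-1,s}(Q),\qquad\tilde\varphi(\sigma)=\sigma\varphi(\sigma)-2\int^\sigma\varphi.\tag{3.12}
$$
By uniform approximation, this extends to continuous $\varphi$. For the positive and negative parts $\varphi=(\sigma-k)_\pm$, we have $\tilde\varphi=k\varphi$ up to a constant. We also have $\operatorname{curl}q_j=0$.

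Each of these relations says that $\operatorname{div}_{t,x}Z_j\to0$ for a field $Z_j$ which, by (c), converges weakly in $L^2$ to a constant $\bar Z$. The relations remain true when $Q$ is regarded as the torus $\mathbb T^{1+d}$. To see this, multiply $Z_j-\bar Z$ by a cut-off function. The term containing the gradient of the cut-off tends to zero by compact embedding. The discarded part is uniformly small in $L^s$, because $s<2$.

We next remove concentrations, as in [11]. After extraction, $\int_{\{|q_j-\bar q|\le L\}}|q_j-\bar q|^2$ has a limit $I(L)$ for each integer $L$. Choose $L_j\to\infty$ so slowly that
$$
e_j=(q_j-\bar q)\mathbf 1_{\{|q_j-\bar q|\le L_j\}}
$$
satisfies $\int|e_j|^2\to\sup I$. Then $|e_j|^2$ is equi-integrable and $\bar q+e_j-q_j\to0$ in $L^s$. We may therefore replace $q_j$ by $\bar q+e_j$ in our relations.

After this replacement they hold in $H^{-1}(\mathbb T^{1+d})$. Indeed, the space-time operator $\nabla\Delta^{-1}\operatorname{div}$ is bounded on $L^2$ and $L^4$, so it preserves equi-integrability of squares. Convergence to zero in $L^s$ then implies convergence in $L^2$.

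The integrand in (d) is nonnegative where $|q_j-\bar q|\ge|\bar q|$, and $m^j-m_A(\bar p)m_B(\bar p)\sigma_j\to0$ boundedly in measure. Hence
$$
\limsup_j\int\sigma_j(\bar q+e_j)\cdot e_j\le0.
$$
Proposition A.1 now gives $e_j\to0$, and so $\zeta(X)=0$. We have proved that $\nabla p^j\to\nabla p$ in $L^1(\mathcal Q)$.

*Step 7: conclusion.* We have $\theta_l^j=n_l^jv_l(p^j)\rightharpoonup\theta_l$ and $\Phi(n^j)\rightharpoonup\langle\varpi,\Phi\rangle$ weakly-$*$. By Step 6 we can pass to the limit in (3.3) and (3.7), so $n$ is admissible.

Let $\mathcal S$ be the set of all limits of sequences $n^j\in\mathcal S_{\nu_j}$ with $\nu_j\to0$. By Step 3 it is nonempty and compact, and $\sup_{n\in\mathcal S_\nu}\operatorname{dist}_{\mathcal X}(n,\mathcal S)\to0$ as $\nu\to0$. Together with (3.5), this proves the theorem. ∎

## 4. Selection of solutions of the free-boundary problem

We now ask when the limit is a given solution of (2.8). We extend $\rho_l$ to a smooth positive function on $\mathbb R$, and $G_l$ to a Lipschitz function on $\mathbb R$.

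**Definition 4.1.** A *classical solution* of (2.8) on $[0,T]$ consists of the following objects.

- Disjoint compact hypersurfaces $\Gamma(t)$ and $\Gamma_0(t)$, of class $C^2$ in space and time, which divide $\mathbb T^d$ as in Section 2.2. The set $\Omega_0$ may be empty.
- Functions $p_A,p_B\in C^3(\overline{\mathcal Q})$, with $p_l>0$ on $\Omega_l\cup\Gamma$, which satisfy (2.8).

We put $p_0=0$, let $p^*=p_l$ on $\Omega_l$ for $l=0,A,B$, and set
$$
n_l^*=\rho_l(p^*)\mathbf 1_{\Omega_l},\qquad V_l=-m_l(p_l)\nabla p_l,\qquad w=V_A-V_B.
$$
The field $w$ is tangent to $\Gamma$, where we call it the *slip*. The solution is *$K$-stable* if $\|p_l\|_{C^3}\le K$, $p^*\ge1/K$ on $\Omega_A$, and
$$
\gamma_l:=p^*-p_l\ \ge\ K^{-1}\min\{1,\operatorname{dist}(x,\Omega_l(t))\},\qquad l=0,A,B.\tag{4.1}
$$

On $\Gamma$ we have $\partial_\perp(p_B-p_A)=U(\eta_A\rho_A-\eta_B\rho_B)$. Suppose that $\nabla p_B\ne0$ on $\Gamma_0$ and that the Saffman–Taylor condition
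$$
U\,(\eta_A\rho_A-\eta_B\rho_B)>0\qquad\text{on }\Gamma\tag{4.2}
$$
holds. Then the solution is $K$-stable for some $K$, after $p_A$ and $p_B$ have been lowered away from their own phases.

**Theorem 4.2.** *Let $n^*$ be a classical solution, and let Assumption 3.1 hold with $n^0=n^*(0)$.*

*(i) If $U(\eta_A\rho_A-\eta_B\rho_B)<0$ at some point of $\Gamma$, then $n^*$ is not admissible, and there is $\delta>0$ such that*
$$
\lim_{\nu\to0}\limsup_{N\to\infty}\mathbb P\big(\|\mu^{N,\nu}-n^*\|_{\mathcal X}\le\delta\big)=0.
$$

*(ii) For every $K$ there is $\alpha>0$, depending only on $K$, $d$, $\rho_l$, $\eta_l$ and $G_l$, with the following property. If $n^*$ is $K$-stable and $|w|\le\alpha$ on $\Gamma$, then $n^*$ is the only admissible solution, and for every $\delta>0$*
$$
\lim_{\nu\to0}\limsup_{N\to\infty}\mathbb P\big(\|\mu^{N,\nu}-n^*\|_{\mathcal X}>\delta\big)=0.
$$

*Proof.* By Theorem 3.3, it suffices to prove the assertions about admissible solutions. We proceed in five steps.

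*Step 1: proof of (i).* Almost everywhere, $n^*$ is an extreme point of $\{P=p^*\}$. Admissibility would thus force $\varpi=\delta_{n^*}$. In $\Omega_l$ we have $S=(\log\rho_l-1)/m_l$ and $\Phi=\log\rho_l$, and on $\Gamma$ we have $\partial_\perp p_l=-U/m_l$. The part of $\partial_tS-\nabla\cdot(\Phi\nabla p^*)$ concentrated on $\Gamma$ therefore has density
$$
-\big[US+\Phi\,\partial_\perp p\big]_A^B=U(\eta_B\rho_B-\eta_A\rho_A).
$$
Inequality (3.1) requires this to be nonpositive, which proves (i).

*Step 2: the relative energy.* Let $n$ be admissible and $n^*$ be $K$-stable. From now on, constants depend only on the quantities listed in (ii). Put $\pi=p-p^*$, $\chi=\mathbf 1_{\Omega_A}$ and $u_l=-m_l(p)\nabla p$, and define
$$
\mathcal H=\int\Big[W(n)-\sum_ln_lh_l(p_l)+p^*\Big]dx,\qquad\mathcal D=\sum_l\int\eta_ln_l|u_l-V_l|^2dx.
$$
Then $\mathcal H(0)=0$. By (2.5) and (4.1),
$$
\int\Big[\pi^2+\sum_{l=0,A,B}\theta_l\gamma_l+|\theta_A-\chi|\operatorname{dist}(x,\Gamma(t))\Big]dx\le C\mathcal H.\tag{4.3}
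$$

We repeat the proof of (3.9) with $n$ extended by $n^0$ to negative times, using only the bound with $DW$ at the later time. By weak lower semicontinuity we obtain, for every $t$,
$$
\int W(n(t))\le\int W(n^0)+\int_0^t\!\!\int\sum_ln_l\big[h_l(p)G_l(p)-\eta_l|u_l|^2\big].
$$
We subtract (2.7) tested with $h_l(p_l)$, whose gradient is $-\eta_lV_l$. With $D_l=\partial_t+V_l\cdot\nabla$, the result is
$$
\mathcal H(t)+\int_0^t\mathcal D\le\int_0^t\!\!\int(\partial_tp^*+I_A+I_B),
$$
where
$$
I_l=\theta_lV_l\cdot\nabla p-n_lv_l(p_l)D_lp_l+n_l\big(h_l(p)-h_l(p_l)\big)G_l(p).
$$

The Lipschitz function $\kappa_l(p_l)D_lp_l+\nabla\cdot V_l-G_l(p_l)$ vanishes in $\Omega_l$, so it is $O(\gamma_l)$ by (4.1). We write $n_l=\theta_l\rho_l(p)$ and expand in $p-p_l=\pi+\gamma_l$. This gives
$$
I_l=\theta_l\big[\nabla\cdot(\pi V_l)+D_l\gamma_l-\partial_tp^*\big]+O(\pi^2+\theta_l\gamma_l).
$$
The same formula holds for $l=0$, with $I_0=0$ and $V_0=V_B$, because $p$ and $\nabla p$ vanish almost everywhere on $\{\theta_0>0\}$.

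Moreover, $D_l\gamma_l=O(\gamma_l)$. Indeed, $\gamma_l=0$ in $\Omega_l$. In an adjacent region, $D_l\gamma_l$ is Lipschitz and vanishes on $\partial\Omega_l$, since $D_l$ is tangent to that moving boundary. Elsewhere $\gamma_l\ge c$.

We sum over $l=0,A,B$. The terms $\partial_tp^*$ cancel, and $\int\nabla\cdot(\pi V_B)=\int\chi\nabla\cdot(\pi w)=0$. Hence
$$
\mathcal H(t)+\int_0^t\mathcal D\le\int_0^t(C\mathcal H+\mathcal R),\qquad\mathcal R=\int(\theta_A-\chi)\,\nabla\cdot(\pi w)\,dx.\tag{4.4}
$$

To estimate $\mathcal R$, we introduce the excess $E=\pi^2+\sum_l\theta_l|\nabla(p-p_l)|^2$. It satisfies
$$
\int E\,dx\le C(\mathcal D+\mathcal H),\qquad\nabla p=\theta_A\nabla p_A+\theta_B\nabla p_B+O(\sqrt E).\tag{4.5}
$$
Let $y=p_B-p_A$, so that $\partial_\perp y\ge1/K$ on $\Gamma$. The flow lines of $\nabla y$ give $C^2$ coordinates $(z,y)\in\Gamma(t)\times(-y_0,y_0)$ on a neighbourhood $\mathcal N(t)$ of $\Gamma(t)$, with $y_0\ge c$. There $|\nabla y|\ge c$, $p^*\ge c$ and $\chi=\mathbf 1_{\{y<0\}}$. Since $\theta_A\theta_B|\nabla y|^2\le2E$ and $\theta_0\le C\pi^2$ in $\mathcal N$, we have
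$$
\theta_0+\min\{\theta_A,1-\theta_A\}\le CE\qquad\text{in }\mathcal N.\tag{4.6}
$$

*Step 3: cubes with small excess.* We claim that for every $\delta'>0$ there is $\delta>0$ with the following property. Let $Q\subset\mathcal N\cap\{|y|<\delta\}$ be a space-time cube of side at most $\delta$, on which the mean of $E$ is at most $\delta$. Then, for some $y_Q\in[-\infty,\infty]$,
$$
\frac1{|Q|}\int_Q\big|\theta_A-\mathbf 1_{\{y<y_Q\}}\big|\le\delta'.\tag{4.7}
$$

Suppose not. Take counterexamples with $\delta\to0$, in which both solutions may vary, and rescale the cubes to the unit cube. Along a subsequence, $p\to\bar p>0$ in measure and $\nabla p_l\to q_l$ uniformly, where $\bar p$ and $q_l$ are constants. The function $y$, recentred and divided by the side of the cube, tends to a linear function $\ell$. It satisfies $\nabla\ell=q_B-q_A\ne0$ and $\partial_t\ell=m_Aq_A\cdot\nabla\ell$. Below, $m_l$ and $\rho_l$ are evaluated at $\bar p$.

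By the definition of $E$, we have $\theta_l\nabla p=\theta_lq_l+o(1)$ in $L^2$. By (4.6) and Jensen's inequality, $\varpi$ concentrates at the two ends of the segment $\{P=\bar p\}$. Therefore, in $L^2$,
$$
\langle\varpi,S\rangle=\sum_l\theta_l\frac{\log\rho_l-1}{m_l}+o(1),\qquad\langle\varpi,\Phi\rangle\nabla p=\sum_l\theta_lq_l\log\rho_l+o(1).
$$
Up to terms tending to zero in $H^{-1}$, the identity $\operatorname{curl}\nabla p=0$ and the equations (2.7) give
$$
a\cdot\nabla\theta_A=0\quad\text{for }a\perp q_B-q_A,\qquad\partial_t\theta_A=m_Aq_A\cdot\nabla\theta_A=m_Bq_B\cdot\nabla\theta_A.
$$
Inserting the last relations into (3.1), we obtain in the same sense
$$
(q_B-q_A)\cdot\nabla\theta_A\le0.
$$

Nonnegative distributions that are bounded in $H^{-1}$ are locally bounded measures. All first derivatives of $\theta_A$ are thus precompact in $W^{-1,s}_{\rm loc}$ for some $s>1$, and $\theta_A$ is precompact in $L^1$. Any limit takes only the values $0$ and $1$, and is a nonincreasing function of $\ell$. This contradicts the failure of (4.7).

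*Step 4: construction of a Lipschitz graph.* Let $\lambda\le1/2$ be a constant to be fixed, and let $t_1>0$ be small. Consider the strip of points $X=(t,x)\in\mathcal N$ with $0<t<t_1$ and $|y|\le\lambda t_1$. For $r\le t_1$, let $Q_r(X)$ be the image of the cube $(0,t_1)\times(x+(-t_1/2,t_1/2)^d)$ under the homothety with centre $X$ and ratio $r/t_1$.

Since $|\nabla y|\ge c$ and $\|y\|_{C^2}\le C$, there is $c_0\in(0,1/2)$ with the following property. If a sublevel or superlevel set of $y$ meets $Q_{r/2}(X)$, then it fills at least a fraction $c_0$ of $Q_r(X)$.

Take $\delta'=c_0\lambda^{d+1}/2$, let $\delta$ be given by Step 3, and require $Ct_1\le\delta$. Call a point $X$ of the strip *good* if it is a Lebesgue point of $\theta_A$ and the mean of $E$ on every $Q_r(X)$ is at most $\delta$. By the maximal inequality, the other points of the strip form a set $\mathcal B$ with
$$
|\mathcal B|\le\frac C\delta\int_0^{t_1}\!\!\int E.
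$$

Let $X$ be good, and suppose that the mean of $\theta_A$ on some cube $Q=Q_r(X)$ is at most $c_0/2$. By (4.7), the set $\{y<y_Q\}$ fills less than a fraction $c_0$ of $Q$, so it misses $Q_{r/2}(X)$. The mean of $\theta_A$ on $Q_{r/2}(X)$ is then at most $2^{d+1}\delta'\le c_0/2$. By iteration, $\theta_A(X)\le1/4$. The same argument applies to $1-\theta_A$.

Now let $X=(t,x)$ and $X'=(t,x')$ be good, with $\theta_A(X)\ge1/2>\theta_A(X')$. If $r=4|x-x'|\le t_1$, we apply (4.7) to $Q=Q_r(X)$. The set $\{y<y_Q\}$ must meet $Q_{\lambda r}(X)$, since otherwise the mean of $\theta_A$ there would be at most $c_0/2$. Likewise, its complement meets $Q_{\lambda r}(X')\subset Q$. Hence
$$
y(X)-y(X')\le C\lambda|x-x'|,
$$
with $C$ independent of $\lambda$. If $4|x-x'|>t_1$, the same bound follows from the width of the strip. Since $|x-x'|\le C(|z-z'|+|y-y'|)$, we can fix $\lambda$ so that $y-y'\le|z-z'|$ for all such pairs.

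For fixed $t$, we define on $\Gamma(t)$
$$
\phi(z)=\min\Big\{\lambda t_1,\ \inf\big(y'+|z-z'|\big)\Big\},
$$
where the infimum runs over the good points $(t,z',y')$ with $\theta_A<1/2$. This function is $1$-Lipschitz and $|\phi|\le\lambda t_1$. Good points satisfy $y\le\phi$ if $\theta_A\ge1/2$, and $y\ge\phi$ otherwise.

Put $\tilde\chi=\mathbf 1_{\{y<\phi\}}$. We use (4.6) at good points and (4.3) outside the strip, and obtain
$$
\int_{\mathcal N(t)}|\theta_A-\tilde\chi|\le CZ(t),\qquad Z(t):=\int E\,dx+|\mathcal B(t)|+\frac{\mathcal H(t)}{t_1},\tag{4.8}
$$
where $\mathcal B(t)$ is the time slice of $\mathcal B$. By (4.5),
$$
\int_0^{t_1}Z\le C\Big(\sup_{[0,t_1]}\mathcal H+\int_0^{t_1}\mathcal D\Big).\tag{4.9}
$$

*Step 5: the slip term and proof of (ii).* We show that, for $t_1\le\alpha<\min\{1,y_0/2\}$ and almost every $t<t_1$,
$$
|\mathcal R|\le\big(C\alpha^{1/4}+C_\alpha\sqrt{t_1}\big)Z.\tag{4.10}
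$$
Note that $\mathcal H\le t_1Z$, and that $|\nabla\pi|\le C(1+\sqrt E)$ by (4.5).

By (4.3), the part of $\mathcal R$ outside $\mathcal N_\alpha=\mathcal N\cap\{|y|<\alpha\}$ is at most $\alpha\int E+C_\alpha\mathcal H$ in absolute value. Inside $\mathcal N_\alpha$ we have $|w|\le C\alpha$, and (4.8) gives
$$
\int_{\mathcal N_\alpha}|\theta_A-\tilde\chi|\,|\nabla\cdot(\pi w)|\le C\int_{\mathcal N_\alpha}|\theta_A-\tilde\chi|\big(|\pi|+\alpha+\alpha\sqrt E\big)\le C\alpha Z+\frac C\alpha\mathcal H.
$$

It remains to estimate $\int(\tilde\chi-\chi)\nabla\cdot(\pi w)$. By (4.5), (4.6) and (4.8),
$$
\int_{\{y<\phi\}}|\nabla(p-p_A)|^2+\int_{\{y>\phi\}}|\nabla(p-p_B)|^2\le CZ.
$$
We have $p-p_A=\pi$ for $y<0$ and $p-p_B=\pi$ for $y>0$. Poincaré's inequality along the flow lines thus gives the same bound for the squared $H^1$ norms. Consequently, the traces $a_l$ of $p-p_l$ on the graph of $\phi$ satisfy $\|a_l\|^2_{H^{1/2}(\Gamma(t))}\le CZ$.

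Now $\phi=a_A-a_B$, and the trace of $\pi$ on the graph is $\tilde\pi=a_A-\phi_+$. Therefore
$$
\|\phi\|^2_{H^{1/2}}+\|\tilde\pi\|^2_{H^{1/2}}\le CZ.
$$
By (4.3) and (4.8), we also have $\|\phi\|^2_{L^2}\le C\int|\tilde\chi-\chi||y|\le Ct_1Z$.

Let $(w^z,w^y)$ be the components of $w$ in the coordinates $(z,y)$, multiplied by the volume element. They are bounded in $C^1$, and $w^y=0$ and $|w^z|\le C\alpha$ at $y=0$. The divergence theorem gives
$$
\int(\tilde\chi-\chi)\nabla\cdot(\pi w)=\int_{\Gamma(t)}\tilde\pi\,\big[w^y(z,\phi)-w^z(z,\phi)\cdot\nabla_\Gamma\phi\big]\,dz.
$$
Replacing the argument $(z,\phi)$ by $(z,0)$ costs at most $C\|\tilde\pi\|_{L^2}\|\phi\|_{L^2}\le C\sqrt{t_1}\,Z$. By the duality of $H^{1/2}$ and $H^{-1/2}$, and by interpolation between $C^0$ and $C^1$, the remaining integral is bounded by
$$
C\|w^z(\cdot,0)\|_{C^{3/4}}\|\tilde\pi\|_{H^{1/2}}\|\phi\|_{H^{1/2}}\le C\alpha^{1/4}Z.
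$$
This proves (4.10).

Combining (4.4), (4.9) and (4.10), we arrive at
$$
\sup_{[0,t_1]}\mathcal H+\int_0^{t_1}\mathcal D\le\big(C\alpha^{1/4}+C_\alpha\sqrt{t_1}\big)\Big(\sup_{[0,t_1]}\mathcal H+\int_0^{t_1}\mathcal D\Big).
$$
We choose first $\alpha$ and then $t_1$ so that the prefactor is less than one. Then $\mathcal H=0$ on $[0,t_1]$, and $n=n^*$ there by (4.3). The choice of $t_1$ does not depend on the starting time, so finitely many repetitions cover $[0,T]$. ∎

*Remark 4.3.* Planar and radial solutions have no slip. Consider such a solution with $\nabla p_B\ne0$ on $\Gamma_0$ and $U(\eta_A\rho_A-\eta_B\rho_B)\ne0$ on $\Gamma$. It is the limit of the individual-based model if and only if (4.2) holds. No symmetry is imposed on the cells.

In the convention of [20], described in Remark 2.1, condition (4.2) reads $U(\rho_A-\rho_B)>0$. When $F_A=F_B$, the density jump has the sign of $\eta_A-\eta_B$. A planar interface advancing into population $B$ is thus selected if $\eta_A>\eta_B$ and rejected if $\eta_A<\eta_B$.

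## 5. Discussion

We derived the mixture model (2.7) from a stochastic off-lattice model of two populations with different force laws, damping coefficients and division rates. The derivation holds in every dimension and for arbitrary bounded data, which may contain mixed and empty regions. We then showed that the individual-based model selects among the solutions of the free-boundary problem (2.8). An interface at which the population with the smaller drag advances is allowed by a chain of cells with fixed order, but is rejected once cells can pass each other.

The results have several limitations. The interaction range contains many cells, so the model is not a nearest-neighbour one. The random motility vanishes after $N\to\infty$. A diagonal argument gives a sequence $\nu_N\to0$ along which the conclusions hold, but it gives no rate. Theorem 4.2 takes the classical solution as given; see [18, 25] for local existence in related problems.

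Three questions remain open. We do not know whether $\mathcal S$ is a single solution for general data, nor whether the bound on the slip can be removed from Theorem 4.2(ii). Finally, Appendix A uses the fact that the composition is described by one scalar, and three or more different mobilities seem to require another idea.

## Appendix A. A compactness result for the pressure gradient

We work on the space-time torus $\mathbb T^{1+d}$, with $L^2$ norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$. The operators $\nabla$ and $\operatorname{curl}$ act on $x$ only.

**Proposition A.1.** *Let $\bar q\in\mathbb R^d$, $0<a\le\sigma_j\le b$, and $e_j\rightharpoonup0$ in $L^2(\mathbb T^{1+d};\mathbb R^d)$. Suppose that, for every $k\in\mathbb R$ and $g=(\sigma_j-k)_\pm$,*
$$
\operatorname{curl}e_j\to0,\qquad k\,\partial_tg-\nabla\cdot\big(g(\bar q+e_j)\big)\to0\qquad\text{in }H^{-1}(\mathbb T^{1+d}).\tag{A.1}
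$$
*Suppose also that $\limsup_j\langle\sigma_j(\bar q+e_j),e_j\rangle\le0$. Then $e_j\to0$ in $L^2$.*

*Proof.* We drop the index $j$. Terms $o(1)$ tend to zero as $j\to\infty$ with all other parameters fixed; for Fourier coefficients this is meant in $\ell^2$. Frequencies are denoted by $(\tau,\xi)$, and $\Pi_{\mathcal W}$ is the Fourier projection onto a set $\mathcal W$. For $R\ge1$, put
$$
\mathcal C_R=\{\xi\ne0,\ |\xi|/R\le|\tau|\le R|\xi|\},\qquad\lambda(\tau,\xi)=\frac{\bar q\cdot\xi}{\tau},\qquad\Pi'=I-\Pi_{\mathcal C_R}.
$$
The function $\lambda$ is even, so all the projections used below preserve real functions.

On $\{|\tau|\le R|\xi|\}$, the vector $\hat e$ is parallel to $\xi$ up to $o(1)$. On $\mathcal C_R$ we have $|\lambda|\le R|\bar q|$, and (A.1) reads
$$
\frac\tau{|\xi|}(k-\lambda)\,\hat g=\frac\xi{|\xi|}\cdot\widehat{ge}+o(1).\tag{A.2}
$$

*Step 1: frequencies outside $\mathcal C_R$.* Taking $k=0$ and $k=-1$ in (A.1), we find that $\nabla\cdot(\sigma(\bar q+e))$ and $\partial_t\sigma+\nabla\cdot e$ tend to zero in $H^{-1}$. The first relation gives $\langle\sigma(\bar q+e),\Pi_{\mathcal C_R}e\rangle=o(1)$. The second gives
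$$
\|\Pi_{\{|\tau|<|\xi|/R\}}e\|+\|\Pi_{\{|\tau|>R|\xi|\}}\sigma\|\le C/R+o(1).
$$
Since also $\hat e(0)\to0$, we have $|\langle\sigma\bar q,\Pi'e\rangle|\le C/R+o(1)$. The last hypothesis then yields
$$
\langle\sigma e,\Pi'e\rangle\le C/R+o(1).\tag{A.3}
$$

*Step 2: completing the square.* For $0<\delta<1$ and $i\in\mathbb Z$, let $\Pi_i$ be the projection onto $\mathcal C_R\cap\{i\delta\le\lambda<(i+1)\delta\}$. At most $C_R/\delta$ of these projections are nonzero.

We use (A.2) with $k=i\delta$ and $g=|\sigma-i\delta|$, whose oscillation is at most $b$. This gives
$$
\big|\langle|\sigma-i\delta|\,e,\Pi_ie\rangle\big|\le Rb\,\delta\,\|\Pi_ie\|+o(1).\tag{A.4}
$$
Let $\tilde\lambda=\delta\lfloor\lambda/\delta\rfloor$ on $\mathcal C_R$ and $\tilde\lambda=0$ elsewhere. Put $\chi_k=\mathbf 1_{\{\sigma>k\}}$ and $\Pi^k=\Pi_{\{\tilde\lambda>k\}}$. Both act as orthogonal projections on $L^2$, so
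$$
\|(\chi_k-\Pi^k)e\|^2=\langle\chi_ke,(I-\Pi^k)e\rangle+\langle(1-\chi_k)e,\Pi^ke\rangle.
$$
For real $s$ we have $\int(\mathbf 1_{\{s\le k<\sigma\}}+\mathbf 1_{\{\sigma\le k<s\}})\,dk=|\sigma-s|$. Integrating in $k$, and then using (A.3), (A.4) and the Cauchy–Schwarz inequality, we obtain
$$
\int_{\mathbb R}\|(\chi_k-\Pi^k)e\|^2dk=\langle\sigma e,\Pi'e\rangle+\sum_i\langle|\sigma-i\delta|\,e,\Pi_ie\rangle\le\frac CR+C_R\sqrt\delta+o(1).\tag{A.5}
$$

*Step 3: multiplication by $\sigma$ acts on $e$ as the multiplier $\lambda$.* Fix $R_0\le R$ and $k$, and let $g_k=(\sigma-k)_+$. On $\mathcal C_{R_0}$, the difference $\widehat{g_ke}-(\tilde\lambda-k)_+\hat e$ is the Fourier transform of
$$
\int_k^L(\chi_{k'}-\Pi^{k'})e\,dk',\qquad L=\max\{k,b,R_0|\bar q|\}.
$$
The number $L$ does not depend on $R$ or $\delta$. We apply (A.5) and let $j\to\infty$, $\delta\to0$ and $R\to\infty$, in this order. The result is
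$$
\widehat{g_ke}=(\lambda-k)_+\hat e+o(1)\qquad\text{on }\mathcal C_{R_0}.
$$
Since $R_0$ is arbitrary, (A.2) shows that, for every $R$ and $k$,
$$
\frac\tau{|\xi|}(k-\lambda)\,\hat g_k=(\lambda-k)_+\,\frac\xi{|\xi|}\cdot\hat e+o(1)\qquad\text{on }\mathcal C_R.\tag{A.6}
$$

*Step 4: conclusion.* Take $k=(i-1)\delta$ and $k'=(i+2)\delta$. On the frequencies of $\Pi_i$ we have $\lambda-k\ge\delta$ and $k'-\lambda\ge\delta$. We may thus divide in (A.6), and we get
$$
\frac\xi{|\xi|}\cdot\hat e=-\frac\tau{|\xi|}(\hat g_k-\hat g_{k'})+o(1).
$$
Since $0\le g_k-g_{k'}\le3\delta$, it follows that $\|\Pi_ie\|\le3R\delta+o(1)$. Summing the squares gives $\|\Pi_{\mathcal C_R}e\|^2\le C_R\delta+o(1)$. Hence $\Pi_{\mathcal C_R}e\to0$ for every $R$. Finally, by (A.3),
$$
a\|e\|^2\le\langle\sigma e,e\rangle=\langle\sigma e,\Pi'e\rangle+o(1)\le C/R+o(1).
$$
Letting $j\to\infty$ and then $R\to\infty$ completes the proof. ∎
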